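\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\title{The reducts of the random permutation without Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{{\mathscr A}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\begin{abstract}
Linman and Pinsker proved that exactly 39 closed permutation groups contain
the automorphism group of the \emph{random permutation}, the generic countable
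set with two linear orders. We give a short proof which uses only the
homogeneity of this structure and the geometry of axis-parallel boxes. It
determines all inclusions between the groups, and applies unchanged to any
finite number of orders.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The random permutation and its symmetries.}
The finite sets equipped with $n$ linear orders form a Fra\"{i}ss\'{e} class.
We write $\Pi_n=(D;<_1,\ldots,<_n)$ for its limit. Thus $\Pi_1$ is the order of
the rationals, and $\Pi_2$ is known as the \emph{random permutation}.
Cameron~\cite{Cam02} asked for the \emph{closed supergroups} of $\Aut(\Pi_2)$,
that is, the groups between $\Aut(\Pi_2)$ and $\Sym(D)$ which are closed under
pointwise convergence. These are the automorphism groups of the first-order
\emph{reducts} of $\Pi_2$, and they classify the reducts up to
interdefinability~\cite{Hod97}. Linman and Pinsker~\cite{LP15} answered the
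question: there are 39 such groups. The purpose of this paper is to give an
elementary proof of their theorem.

\subsection{Earlier classifications.}
The five reducts of $\Pi_1$ go back to Frasnay~\cite{Fra65} and
Cameron~\cite{Cam76}; see also Junker and Ziegler~\cite{JZ08}. Much of the later
work on reducts was prompted by Thomas' conjecture~\cite{Tho91} that homogeneity
in a finite relational language forces their number to be finite. A recent
preprint gives a counterexample to that conjecture~\cite{CFKP26}.

We know of two proofs of the classification for $\Pi_2$. The original
one~\cite{LP15} rests on the Ramsey property of finite permutations, the theory
of canonical functions, and the classification for $\Pi_1$. It analyzes the
behaviors of canonical functions with constants, and then tells the resulting
groups apart by a table of twenty relations. The second is due to
Simon~\cite{Sim22}, who obtained the reducts of every $\Pi_n$ from his structure
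theory of primitive $\omega$-categorical NIP structures of rank~1. The
statements proved below, including the description of the groups by triples,
are thus due to these authors. Our contribution is the proof, which needs none
of the tools just mentioned.

\subsection{Strips and separation relations.}
Consider a reduct which does not forget any of the orders. For each $i$, it must
notice the exchange of two $<_i$-consecutive entries of some tuple. From such
exchanges we define in the reduct, with parameters, first a bounded set, then
the orders on bounded sets, and finally each \emph{strip} $\{x: u<_i x<_i v\}$.
All parameters other than $u$ and $v$ can be perturbed, and it follows that
every automorphism of the reduct permutes the separation relations of the $n$
orders. Such a permutation can only permute, reverse and rotate the orders, and
the list of groups can be read off.

Several ingredients have a history. Passing between two tuples by adjacent
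transpositions is the device in Shelah's proof that unstable theories have the
independence property or the strict order property~\cite{She71}. Finding orders
locally and then extending them is also the strategy of~\cite{Sim22}, in a far
more general setting. Lemma~\ref{lem:gen} is a standard form of weak elimination
of imaginaries (see~\cite[Section~3.4]{JJ23}), and the core of
Lemma~\ref{lem:arrow} is an easy case of Wilson's version~\cite{Wil72} of
Arrow's theorem.

\subsection{A model of $\Pi_n$.}
Fix $n\geq 1$ and put $[n]=\{1,\ldots,n\}$; nothing is lost by picturing $n=2$.
We use the geometric model of~\cite{LP15}. Let $D$ be a countable dense subset
of $\R^n$ in which distinct points differ in every coordinate, and let $x<_i y$
mean $x_i<y_i$. The usual back-and-forth argument gives the following.

\begin{fact}\label{fact:model}
The structure $\Pi_n=(D;<_1,\ldots,<_n)$ embeds every finite set with $n$ linear
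orders, and it is homogeneous: isomorphisms between finite substructures extend
to automorphisms. Up to isomorphism, it is the only countably infinite set with
$n$ dense linear orders without endpoints in which any $n$ nonempty open
intervals, one from each order, have a common point.
\end{fact}

In particular, any $m$ of the orders form a copy of $\Pi_m$.

\section{The Reducts of $\Pi_n$}\label{sect:reducts}

\subsection{Rotations, cyclic orders and separation.}
A \emph{rotation} of a linear order $<$ is obtained by moving an initial
segment, possibly empty, behind its complement. Being a rotation of one another
is an equivalence relation. The \emph{cyclic order} of $<$ consists of the
increasing triples and their cyclic shifts. The \emph{separation relation} of
$<$ consists of the injective quadruples $(u,v,x,y)$ such that exactly one of
$x,y$ lies between $u$ and $v$; it is symmetric in the pairs $(u,v)$ and
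$(x,y)$. We recall a classical fact.

\begin{fact}\label{fact:circle}
Two linear orders on $D$ have the same cyclic order iff they are rotations of
one another. They have the same separation relation iff their cyclic orders are
equal or opposite.
\end{fact}

Indeed, rotating changes neither relation, so we may assume that both orders
have the same least element $p$. The triples starting with $p$ then determine
the order on $D\setminus\{p\}$. The quadruples starting with $p$ determine its
betweenness relation, and hence the order up to reversal.

Let $<_{-i}$ be the reverse of $<_i$. For $i\in\pm[n]$, let $\Cyc_i$ and
$\Sep_i$ be the cyclic order and the separation relation of $<_i$. The $2n$
relations $\Cyc_i$ are distinct, and so are $\Sep_1,\ldots,\Sep_n$. Permutations
act on relations by $g(R)=\{g\bar a:\bar a\in R\}$.

\subsection{The groups and their generators.}
A \emph{signed permutation} of $I\subseteq[n]$ is a permutation $\lambda$ of
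$\pm I=I\cup -I$ satisfying $\lambda(-i)=-\lambda(i)$.

\begin{defn}\label{def:groups}
A triple $(I,Z,\Lambda)$ is \emph{admissible} iff $Z\subseteq I\subseteq[n]$ and
$\Lambda$ is a group of signed permutations of $I$ which leaves $\pm Z$
invariant. In this case $\G(I,Z,\Lambda)$ is the set of all $g\in\Sym(D)$ for
which there is $\lambda\in\Lambda$ with
\[
 g(<_i)={<_{\lambda(i)}}\ \text{ for all } i\in I\setminus Z,
 \qquad
 g(\Cyc_i)=\Cyc_{\lambda(i)}\ \text{ for all } i\in Z.
\]
\end{defn}

So the orders outside $I$ are forgotten, those in $Z$ are bent into circles, and
$\Lambda$ says how the orders in $I$ may be permuted and reversed. The set
$\G(I,Z,\Lambda)$ is a group containing $\Aut(\Pi_n)$. It is closed, since each
of the finitely many $\lambda$ imposes a closed condition.

By Fact~\ref{fact:model}, for each signed permutation $\lambda$ of $[n]$ there is
$s_\lambda\in\Sym(D)$ which sends every $<_i$ to $<_{\lambda(i)}$. (A signed
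permutation of a subset of $[n]$ is first extended by the identity.) For the
same reason there is $t_i\in\Sym(D)$ which preserves all $<_j$ with $j\neq i$,
and sends $<_i$ to its rotation at a real number that is not the $i$-th
coordinate of a point of $D$. Finally, put $\M_i=\Aut(D;(<_j)_{j\in[n]\setminus\{i\}})$.
We write $\langle\,\cdots\rangle$ for the smallest closed supergroup of
$\Aut(\Pi_n)$ containing the listed permutations and groups.

\subsection{The classification.}

\begin{thm}\label{thm:list}
Every closed supergroup of $\Aut(\Pi_n)$ equals $\G(I,Z,\Lambda)$ for some
admissible triple $(I,Z,\Lambda)$.
\end{thm}

\begin{thm}\label{thm:order}
For admissible triples, $\G(I,Z,\Lambda)\subseteq\G(I',Z',\Lambda')$ iff
\begin{equation}\label{eq:order}
 I'\subseteq I,\qquad Z\cap I'\subseteq Z',\qquad
 \text{every $\lambda\in\Lambda$ restricts to an element of $\Lambda'$.}
\end{equation}
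In particular, distinct triples give distinct groups. Moreover,
\[
 \G(I,Z,\Lambda)=
 \big\langle\, \M_i\ (i\notin I),\ \ t_i\ (i\in Z),\ \
 s_\lambda\ (\lambda\in\Lambda)\,\big\rangle .
\]
\end{thm}

\begin{cor}[Linman and Pinsker~\cite{LP15}]\label{cor:39}
The group $\Aut(\Pi_2)$ has exactly 39 closed supergroups, and their lattice is
given by~\eqref{eq:order}. Each proper supergroup among them is a join of some
of the following ten groups: $\Aut(D;<_1)$, $\Aut(D;<_2)$, $\langle t_1\rangle$,
$\langle t_2\rangle$, and the six groups $\langle s_\lambda\rangle$ with
$\lambda\neq\id$.
\end{cor}

\subsection{Organization of the paper.}
Section~\ref{sect:prelims} concerns the group $\Aut(\Pi_n)$ alone.
Theorem~\ref{thm:list} is proved in Section~\ref{sect:proof}, and
Theorem~\ref{thm:order} and Corollary~\ref{cor:39} in
Section~\ref{sect:count}.

\section{Geometric Preliminaries}\label{sect:prelims}

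\subsection{Boxes and cells.}
From now on $\A=\Aut(\Pi_n)$. For a permutation group $\G$ and a finite set
$E\subseteq D$, we denote the pointwise stabilizer of $E$ by $\G_E$.

A \emph{box} is a set $D\cap(J_1\times\cdots\times J_n)$ whose \emph{sides} $J_i$
are nonempty open real intervals, possibly unbounded. The axis-parallel
hyperplanes through the points of a finite set $E$ cut $D\setminus E$ into
boxes, the \emph{cells over $E$}. By homogeneity, these are the orbits of $\A_E$
on $D\setminus E$.

An element of $\A$ acts in each coordinate by an order automorphism of a dense
subset of $\R$, and this extends to $\R$. Hence it maps boxes to boxes and
bounded sets to bounded sets. Also, \emph{$\A$ can move any bounded set into any
box}: take $u$ below the set and $v$ above it in all orders, and send $u,v$ to
two points of the box which compare in the same way.

\subsection{Stabilizers.}

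\begin{lem}\label{lem:gen}
For finite $E,F\subseteq D$, the groups $\A_E$ and $\A_F$ generate
$\A_{E\cap F}$.
\end{lem}
\begin{proof}
By induction on $|E\setminus F|$, it suffices to show that they generate every
$\alpha\in\A_{E\setminus\{e\}}$, where $e\in E\setminus F$. We may assume
$\alpha e\neq e$. The cell of $\alpha e$ over $E$ has $e$ as a corner, so it
meets the cell of $e$ over $(E\cup F)\setminus\{e\}$, say in $e'$. Take
$\beta\in\A_E$ with $\beta\alpha e=e'$, and
$\gamma\in\A_{(E\cup F)\setminus\{e\}}\subseteq\A_F$ with $\gamma e'=e$. Then
$\gamma\beta\alpha\in\A_E$.
\end{proof}

\begin{cor}\label{cor:moves}
Let $R$ be a set of injective $k$-tuples. Suppose that $\alpha\bar a\in R$
whenever $\bar a\in R$ and $\alpha\in\A$ moves at most one entry of $\bar a$.
Then $R$ is $\A$-invariant.
\end{cor}
\begin{proof}
Form a graph on all injective $k$-tuples by joining $\bar a$ to $\alpha\bar a$
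whenever $\alpha\in\A$ moves at most one entry of $\bar a$. The group $\A$ acts
on this graph, and $R$ is a union of components. The stabilizer of the component
of $\bar a$ contains $\A_{\{a_l:\,l\neq j\}}$ for every $j$, so it is all of
$\A$ by Lemma~\ref{lem:gen}.
\end{proof}

\subsection{Invariant separation relations.}

\begin{lem}\label{lem:arrow}
If the separation relation of a linear order $\prec$ on $D$ is $\A$-invariant,
then it is one of $\Sep_1,\ldots,\Sep_n$.
\end{lem}
\begin{proof}
After a rotation, $\prec$ has a least element. Let $E$ consist of this element
and two more. By Fact~\ref{fact:circle}, $\A_E$ preserves the cyclic order of
$\prec$, and hence $\prec$ itself. Fix a cell $K$ over $E$. By homogeneity there
is $P\subseteq\{+,-\}^n$ such that distinct $x,y\in K$ satisfy $x\prec y$ iff the
sign vector of $y-x$ lies in $P$. Of any two opposite vectors, exactly one lies
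in $P$.

Choose $\sigma\in P$ and $\sigma'\notin P$ which differ in a single coordinate
$j$. Then $\tau=-\sigma'$ lies in $P$, and agrees with $\sigma$ in coordinate $j$
only. Let $x,y\in K$ be such that $y_j-x_j$ has sign $\sigma_j$. Pick $z\in K$
between $x$ and $y$ in coordinate $j$, and beyond both of them, in the direction
$\sigma_k$, in every other coordinate $k$. Then $z-x$ and $y-z$ have sign vectors
$\sigma$ and $\tau$, so $x\prec z\prec y$. Thus $\prec$ agrees with $<_j$ or with
$<_{-j}$ on $K$, and its separation relation agrees with $\Sep_j$ on $K$. Both
relations are $\A$-invariant and any four points can be moved into $K$, so they
are equal.
\end{proof}

\section{The Proof}\label{sect:proof}

Let $\G$ be a closed supergroup of $\A$. Choose a minimal $I\subseteq[n]$ such
that $\G$ contains $\Aut(D;(<_i)_{i\in I})$. If $I=\emptyset$, then
$\G=\Sym(D)=\G(\emptyset,\emptyset,\{\id\})$. Otherwise we discard the orders
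outside $I$, which leaves a copy of $\Pi_{|I|}$. To prove
Theorem~\ref{thm:list}, we may therefore assume throughout this section that
\begin{equation}\label{eq:reduced}
 \M_i\nsubseteq\G\quad\text{for all } i\in[n].
\end{equation}

\subsection{$\G$-definable relations.}

\begin{defn}
A relation on $D$ is \emph{$\G$-definable} iff it is $\G_C$-invariant for some
finite $C\subseteq D$.
\end{defn}

Whatever is first-order definable, with parameters, from $\G$-definable
relations is again $\G$-definable. If $R$ is $\G_C$-invariant and $g\in\G$, then
$g(R)$ is $\G_{g(C)}$-invariant, and in particular $\A_{g(C)}$-invariant. The
next lemma removes superfluous parameters from the latter statement.

\begin{lem}\label{lem:transfer}
Let $S$ be $\G$-definable and $\A_E$-invariant, where $E$ is finite. Then $g(S)$
is $\A_{g(E)}$-invariant for every $g\in\G$.
\end{lem}
\begin{proof}
Let $S$ be $\G_C$-invariant, with $C\supseteq E$ finite. Perturbing the points of
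$C\setminus E$ slightly, we find $\alpha\in\A_E$ such that $C'=\alpha(C)$
satisfies $C\cap C'=E$. The set $S=\alpha(S)$ is also $\G_{C'}$-invariant. So
$g(S)$ is invariant under $\A_{g(C)}$ and $\A_{g(C')}$, and
Lemma~\ref{lem:gen} applies.
\end{proof}

\subsection{From one exchange to all strips.}
For $u<_i v$, let $S_i(u,v)$ be the strip $\{x\in D: u<_i x<_i v\}$. We show in
four steps that it is $\G$-definable.

\begin{lem}\label{lem:wall}
For each $i\in[n]$ there are a $\G$-definable binary relation $R_i$ and boxes
$X_i,Y_i$ with the same $i$-th side such that:
\begin{enumerate}
\item[(a)] for $x\in X_i$ and $y\in Y_i$, we have $R_i(x,y)$ iff $x<_i y$;
\item[(b)] if $x\in D$, $y,y'\in Y_i$, and exactly one of $R_i(x,y)$,
$R_i(x,y')$ holds, then some coordinate $x_j$ lies in the closed interval
between $y_j$ and $y'_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\G$ is closed, \eqref{eq:reduced} gives two injective tuples in different
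$\G$-orbits which are ordered alike by every $<_j$ with $j\neq i$. By
Fact~\ref{fact:model} they are linked by a sequence of tuples in which each step
exchanges the $<_i$-positions of two $<_i$-consecutive entries and keeps all
other comparisons. Some step changes the $\G$-orbit. After reindexing, the tuple
before this step is $(a,b,\bar c)$, where $a<_i b$ are the entries to be
exchanged. Let $R_i(x,y)$ say that $(x,y,\bar c)$ lies in the $\G$-orbit of
$(a,b,\bar c)$. This relation is $\G_{\bar c}$-invariant.

The cells of $a$ and $b$ over $\bar c$ have the same $i$-th side. For each
$j\neq i$, shrink their $j$-th sides to disjoint intervals around $a_j$ and
$b_j$, and call the resulting boxes $X_i$ and $Y_i$. For distinct $x\in X_i$ and
$y\in Y_i$, the tuple $(x,y,\bar c)$ is ordered like the tuple before the step if
$x<_i y$, and like the tuple after it otherwise. As $R_i(x,x)$ never holds, (a)
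follows by homogeneity. If the conclusion of~(b) fails, then $y$ and $y'$ lie in
the same cell over $\bar c$ and $x$, so $R_i(x,y)$ and $R_i(x,y')$ are
equivalent.
\end{proof}

\begin{lem}\label{lem:bounded}
There is a bounded $\G$-definable set $T\subseteq D$ which contains a box.
\end{lem}

For $n=2$ the picture is this. By~(b), the points which $R_i$ relates to just
one of two nearby points lie in a thin cross, and two thin crosses in general
position have bounded intersection.

\begin{proof}
Moving each triple $(R_i,X_i,Y_i)$ by an element of $\A$, we may assume that all
$X_i$ contain a common point $o$. Choose $p^i\in\R^n$ in the product of the sides
of $Y_i$, with $p^i_i=o_i$, so that any two of $p^1,\ldots,p^n$ differ in every
coordinate. Take $y^i,z^i\in Y_i$ close to $p^i$ with $y^i<_i o<_i z^i$, and let
$J_{ij}$ be the closed interval between $y^i_j$ and $z^i_j$. If these points are
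close enough, then $J_{1j},\ldots,J_{nj}$ are pairwise disjoint for each $j$. Put
\[
 T=\{x\in D:\ R_i(x,z^i)\wedge\neg R_i(x,y^i)\ \text{ for all } i\in[n]\}.
\]
This set is $\G$-definable, and by~(a) it contains a box around $o$. Let
$x\in T$. By~(b), for each $i$ there is $j$ with $x_j\in J_{ij}$. Different $i$
require different $j$, so every $j$ occurs. Hence
$x_j\in J_{1j}\cup\cdots\cup J_{nj}$ for all $j$, and $T$ is bounded.
\end{proof}

\begin{lem}\label{lem:local}
For each $i\in[n]$ and each bounded $B\subseteq D$, some $\G$-definable relation
agrees with $<_i$ on $B$.
\end{lem}
\begin{proof}
Move the set $T$ of Lemma~\ref{lem:bounded} into $Y_i$. Let $J$ be the $i$-th
side of a box contained in $T$. For $x,x'$ in the box
$X=\{x\in X_i: x_i\in J\}$, property~(a) gives
\[
 x<_i x'\iff \exists y\in T\ \big(R_i(x,y)\wedge\neg R_i(x',y)\big).
\]
The right-hand side is $\G$-definable. Pull it back along an element of $\A$
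which moves $B$ into $X$.
\end{proof}

To leave the bounded sets, we identify a point of a strip by the cut it makes
in $T$.

\begin{lem}\label{lem:strip}
Every strip $S_i(u,v)$ is $\G$-definable.
\end{lem}
\begin{proof}
The set $T$ of Lemma~\ref{lem:bounded} is infinite and $\A_W$-invariant for some
finite $W$, so it contains a cell $K$ over $W$. Moving $T$, $W$ and $K$ by an
element of $\A$, we may assume $u,v\in K$. By Lemma~\ref{lem:local} there is a
finite set $C$ containing $u$ and $v$ such that $\G_C$ preserves $T$ and the
restriction of $<_i$ to $T$. We show that $gy\in S_i(u,v)$ for all $g\in\G_C$ and
$y\in S_i(u,v)$.

The set $F=\{x\in T: x<_i y\}$ is $\A_{W\cup\{y\}}$-invariant. It is
$\G$-definable by Lemma~\ref{lem:local}, applied to $T\cup\{y\}$. So $g(F)$ is
$\A_{W\cup\{gy\}}$-invariant by Lemma~\ref{lem:transfer}. By the choice of $C$,
it is also an initial segment of $(T;<_i)$ which contains $u$ but not $v$.

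Suppose $gy\notin S_i(u,v)$. Since $gy\neq u,v$, some cell $K'\subseteq K$ over
$W\cup\{gy\}$ has an $i$-th side containing $[u_i,v_i]$. Then $K'$ has points
$<_i$-below $u$, which lie in $g(F)$, and points $<_i$-above $v$, which do not.
This contradicts the invariance of $g(F)$.
\end{proof}

\begin{prop}\label{prop:sep}
Every $g\in\G$ permutes the relations $\Sep_1,\ldots,\Sep_n$.
\end{prop}
\begin{proof}
Fix $i$, and let $\prec$ be the linear order $g(<_i)$. By
Lemmas~\ref{lem:strip} and~\ref{lem:transfer}, the $\prec$-interval between any
two points $u,v$ is $\A_{\{u,v\}}$-invariant. So if $(u,v,x,y)$ belongs to the
separation relation $g(\Sep_i)$ of $\prec$, then so does its image under any
$\alpha\in\A$ which fixes $u$ and $v$. By symmetry, the same holds if $\alpha$
fixes $x$ and $y$. Hence $g(\Sep_i)$ is $\A$-invariant by
Corollary~\ref{cor:moves}, and it equals some $\Sep_j$ by Lemma~\ref{lem:arrow}.
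\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}.}
It remains to see that $\G$ can perform its rotations independently of each
other and of its signed permutations.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Proposition~\ref{prop:sep} and Fact~\ref{fact:circle}, each $g\in\G$
determines a signed permutation $\lambda_g$ of $[n]$ with
$g(\Cyc_i)=\Cyc_{\lambda_g(i)}$. Let $\Lambda$ be the image of the homomorphism
$g\mapsto\lambda_g$. Let $Z$ be the set of those $i\in[n]$ for which the
$\G$-orbit of $<_i$ is not contained in $\{<_j: j\in\pm[n]\}$. If $i\notin Z$ and
$g\in\G$, then $g(<_i)$ must be $<_{\lambda_g(i)}$. This order has the same orbit
as $<_i$, so $\lambda_g(i)\notin\pm Z$. Therefore $([n],Z,\Lambda)$ is admissible
and $\G\subseteq\G([n],Z,\Lambda)$.

We claim that two injective tuples $\bar a,\bar b$ lie in the same $\G$-orbit if
their orderings differ only by a rotation of $<_i$, for a single $i\in Z$. Choose
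$g\in\G$ with $g(<_i)\neq{<_{\lambda_g(i)}}$, and for $j\in[n]$ let $\prec_j$ be
$g^{-1}(<_{\lambda_g(j)})$. By Fact~\ref{fact:circle}, $\prec_j$ is a rotation of
$<_j$. So there is a nonempty open interval $J_j$ such that the two orders agree
on $\{x: x_j\in J_j\}$. For $j=i$ the rotation is nontrivial, so it exchanges the
two sides of some real number $r$. Move each of $\bar a,\bar b$ by an element of
$\A$ so that
\begin{itemize}
\item for all $j\neq i$, the $j$-th coordinates of both tuples lie in $J_j$;
\item the $i$-th coordinates of $\bar b$ lie in $J_i$;
\item the entries of $\bar a$ with $i$-th coordinate below $r$ form the initial
segment which is to be rotated, and the others lie above $r$.
\end{itemize}
Now every $\prec_j$ orders $\bar a$ and $\bar b$ alike. Hence $g\bar a$ and
$g\bar b$ lie in the same $\A$-orbit, which proves the claim.

An element of $\G([n],Z,\{\id\})$ changes the orderings of a tuple only by
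rotating orders with index in $Z$. Applying the claim to one order at a time, and
using that $\G$ is closed, we get $\G([n],Z,\{\id\})\subseteq\G$. Finally, any
$f\in\G([n],Z,\Lambda)$ induces the same signed permutation as some $g\in\G$.
Then $g^{-1}f\in\G([n],Z,\{\id\})$, so $f\in\G$.
\end{proof}

\section{The 39 closed supergroups of $\Aut(\Pi_2)$}\label{sect:count}

\subsection{Proof of Theorem~\ref{thm:order}.}

\begin{lem}\label{lem:member}
Let $\HH=\G(I,Z,\Lambda)$, let $i\in[n]$, and let $\lambda$ be a signed
permutation of $[n]$. Then
\begin{itemize}
\item $\M_i\subseteq\HH$ iff $i\notin I$;
\item $t_i\in\HH$ iff $i\notin I\setminus Z$;
\item $s_\lambda\in\HH$ iff $\lambda$ restricts to an element of $\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
The implications from right to left hold by Definition~\ref{def:groups}. For the
first converse, take two injective quadruples, exactly one of them in $\Sep_i$,
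which are ordered alike by all $<_j$ with $j\neq i$. By homogeneity, some element
of $\M_i$ maps one to the other. It moves $\Sep_i$ and fixes every other
$\Sep_j$. Since $\HH$ permutes $\{\Sep_j: j\in I\}$, this element lies outside
$\HH$ if $i\in I$. The second converse holds because $t_i(<_i)$ is none of the
orders $<_j$, $j\in\pm[n]$, and the third because the $2n$ relations $\Cyc_j$ are
distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The group $\G(I,Z,\Lambda)$ contains the proposed generators. If
$\G(I',Z',\Lambda')$ contains them too, then~\eqref{eq:order} holds by
Lemma~\ref{lem:member}. In turn, \eqref{eq:order} implies
$\G(I,Z,\Lambda)\subseteq\G(I',Z',\Lambda')$ by Definition~\ref{def:groups}. This
proves the inclusion criterion. By Theorem~\ref{thm:list}, it also shows that any
closed supergroup of $\A$ containing the generators contains $\G(I,Z,\Lambda)$.
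\end{proof}

\subsection{The count.}

\begin{proof}[Proof of Corollary~\ref{cor:39}]
We count the admissible triples for $n=2$. There is one with $I=\emptyset$. Each
of the two singletons $I$ allows two choices of $Z$ and two of $\Lambda$.

The signed permutations of $I=\{1,2\}$ form the dihedral group of order~8, which
has ten subgroups. Five of them lie in the Klein four-group of sign changes, and
these allow all four sets $Z$. The other five exchange the two indices, and allow
only $Z=\emptyset$ and $Z=I$. The total is
\[
 1+2\cdot 4+5\cdot 4+5\cdot 2=39.
\]
The statement about joins follows from the generators in
Theorem~\ref{thm:order}, since $\langle s_\lambda\rangle$ depends only on the
cyclic group generated by $\lambda$, and the dihedral group has six nontrivial
cyclic subgroups.
\end{proof}

\subsection{Discussion.}
For comparison, we match the triples with the names used in~\cite{LP15}. There
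$\mathsf a$, $\mathsf c$ and $\mathsf e$ stand for reversing $<_2$, $<_1$ and
both orders. The letter $\mathsf f$ stands for exchanging the orders, $\mathsf g$
for exchanging and reversing them, and $\mathsf h$ for a signed permutation of
order four. Further, $\mathsf b=\langle t_2\rangle$,
$\mathsf d=\langle t_1\rangle$, $\mathsf i=\Aut(D;<_1)$ and
$\mathsf j=\Aut(D;<_2)$, and words denote joins. The thirty groups with
$I=\{1,2\}$ are listed below, with one column for each $\Lambda$.
\[
\begin{array}{c|ccccc|ccccc}
Z & \multicolumn{5}{c|}{\text{sign changes only}}
  & \multicolumn{5}{c}{\text{indices exchanged}}\\ \hline
\emptyset & \Aut(\Pi_2) & \mathsf{a} & \mathsf{c} & \mathsf{e} & \mathsf{ac}
  & \mathsf{f} & \mathsf{g} & \mathsf{ef} & \mathsf{h} & \mathsf{af}\\
\{1\} & \mathsf{d} & \mathsf{ad} & \mathsf{cd} & \mathsf{de} & \mathsf{acd}
  & & & & & \\
\{2\} & \mathsf{b} & \mathsf{ab} & \mathsf{bc} & \mathsf{be} & \mathsf{abc}
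  & & & & & \\
\{1,2\} & \mathsf{bd} & \mathsf{abd} & \mathsf{bcd} & \mathsf{bde}
  & \mathsf{abcd} & \mathsf{bf} & \mathsf{bg} & \mathsf{bef} & \mathsf{bh}
  & \mathsf{abf}
\end{array}
\]
The remaining nine are $\mathsf i,\mathsf{ci},\mathsf{di},\mathsf{cdi}$ for
$I=\{1\}$, then $\mathsf j,\mathsf{aj},\mathsf{bj},\mathsf{abj}$ for $I=\{2\}$,
and $\Sym(D)$. Criterion~\eqref{eq:order} gives the Hasse diagram drawn in the
arXiv version of~\cite{LP15}, together with two edges omitted there:
$\mathsf{abcd}=\Aut(D;\Sep_1,\Sep_2)$ lies below both
$\mathsf{cdi}=\Aut(D;\Sep_1)$ and $\mathsf{abj}=\Aut(D;\Sep_2)$.

Linman and Pinsker observed that the reversals of the two orders can be coupled,
as in $\mathsf e$, whereas the rotations cannot. The claim in the proof of
Theorem~\ref{thm:list} shows why. A reversal affects a tuple wherever it is
placed. A rotation affects only the tuples which straddle its cut, and a tuple
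can always be placed across one cut and away from the others.

\end{document}
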